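\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\XX}{\mathcal X}
\newcommand{\FL}{F\!L}
\newcommand{\FP}{F\!P}
\newcommand{\st}{{*}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mindiv}

\begin{document}

\title{MINIMAL RESOLUTIONS OF LOCALLY GAUSSIAN MONOIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy and Lafont proved that a finitely generated locally left Gaussian monoid~$M$ is of type~$\FL$. We show that $\ZZ M$ has a finite free resolution as a bimodule, and we determine the least possible rank in every degree. These ranks are attained by a single resolution, and they count the cells of a finite model for the classifying space of~$M$. The construction gives a necessary and sufficient condition for arbitrary Noetherian monoids. By contrast, no algorithm computes the least length of a resolution of the trivial module.
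\end{abstract}

\maketitle

\section*{Introduction}

A monoid is locally left Gaussian if it is right cancellative, left divisibility is well founded, and any two elements with a common left multiple have a least one (a left lcm). Artin monoids and Garside monoids are the standard examples. Extending work of Squier~\cite{Squ}, Dehornoy and Lafont~\cite{DeL} proved that a finitely generated monoid~$M$ of this kind is of type~$\FL$: the trivial left $\ZZ M$-module~$\ZZ$ has a finite free resolution. Their \emph{order resolution} depends on a linearly ordered generating set, and so does the resulting bound on the length. It has since been extended to categories by Garnier~\cite{Gar}. Finite models for the classifying space~$BM$ are known for Garside monoids~\cite{CMW} and for Artin monoids~\cite{Dob, Ozo}. Bimodule resolutions of finite type are known for monoids with a finite complete rewriting system~\cite{Kob, GrS}.

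Minimal resolutions have been studied for homogeneous monoids with coefficients in a field, where the theory of graded algebras applies~\cite{Eil}. In that setting, Albenque and Nadeau~\cite{AlN} used lcm's to resolve the ground field, and minimal resolutions were found for dual braid monoids~\cite{JVN, YaZ}. However, a locally left Gaussian monoid need not be homogeneous, as $\langle a, b \,;\, ba = ab^2\rangle^+$ shows. Moreover, over~$\ZZ$, it is not clear that one resolution can be smallest in all degrees at once.

In this paper, we show that such a resolution exists if one resolves the bimodule~$\ZZ M$. We say that $M$ is of type bi-$\FL$ if $\ZZ M$ has a finite resolution by finitely generated free bimodules. This implies type~$\FL$ on both sides. For $m \ne 1$ in~$M$, let $I_m$ be the poset of all right divisors of~$m$ other than $1$ and~$m$. Put $T_0(M) = \ZZ$ and, for $k \ge 1$,
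\begin{equation}\label{E:T}
T_k(M) = \bigoplus_m \widetilde H_{k-2}(I_m, \ZZ),
\end{equation}
where $m$ ranges over the left lcm's of nonempty sets of atoms, and $\widetilde H_{-1}(\emptyset, \ZZ) = \ZZ$. Writing $\tau(H)$ for the least number of generators of the torsion subgroup of~$H$, and taking $T_{-1}(M) = 0$, we put
\begin{equation}\label{E:r}
r_k(M) = \rk T_k(M) + \tau(T_k(M)) + \tau(T_{k-1}(M)).
\end{equation}
We prove

\begin{thrm}\label{T:Main}
Assume that $M$ is a locally left Gaussian monoid generated by $n$~elements. Then $M$ is of type bi-$\FL$. More precisely, $\ZZ M$ has a free bimodule resolution of rank~$r_k(M)$ in each degree~$k$, and no free bimodule resolution has smaller rank in any degree. The number~$r_k(M)$ is at most the number of $k$-cells in any order resolution, hence at most~$\binom nk$.
\end{thrm}

Thus the largest~$k$ with $r_k(M) \ne 0$, denoted~$h(M)$, is the least length of such a resolution. The gain over the bound of~\cite{DeL} can be arbitrarily large, whichever generators and ordering are used there (Example~\ref{X:Gap}).

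\begin{coro}\label{C:Main}
Under the same hypotheses, $\ZZ$ has a free resolution with ranks~$r_k(M)$ both as a left and as a right $\ZZ M$-module, and $BM$ is homotopy equivalent to a finite complex with $r_k(M)$ cells of dimension~$k$. If $M$ is Gaussian, this complex is a $K(G, 1)$ for its group of fractions~$G$.
\end{coro}

Cancellation and lcm's serve only to compute the groups~$T_k(M)$. These groups make sense for every Noetherian monoid (Section~\ref{S:Tk}), and they give an exact criterion.

\begin{thrm}\label{T:Crit}
A Noetherian monoid~$M$ is of type bi-$\FL$ if and only if $\bigoplus_k T_k(M)$ is finitely generated. In that case the least ranks are again the numbers~$r_k(M)$, and one resolution attains them all.
\end{thrm}

One would like a similar formula for the least length of a resolution of the trivial module. We show that there is no effective one, even for the locally Garside monoids defined by a finite partial multiplication table (an admissible germ, see Section~\ref{S:Germ}). The numbers~$r_k(M)$ can be computed from such a table.

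\begin{thrm}\label{T:Unde}
No algorithm decides, given an admissible germ defining a monoid~$M$ with $h(M) = 3$, whether the trivial left $\ZZ M$-module has a finite free resolution of length at most~$2$. The same holds for projective resolutions, so the cohomological dimension of locally Garside monoids is not computable.
\end{thrm}

Several ingredients are borrowed. Formula~\eqref{E:T} is the counterpart of formulas of Laudal and Sletsj\o e~\cite{LaS} and of Gasharov, Peeva and Welker~\cite{GPW} in commutative algebra. Over a field and for homogeneous cancellative monoids, the existence of a finite minimal bimodule resolution follows from~\cite{AlN} and~\cite{Eil}. Our reduction of the bar complex is a variant of Brown's collapsing method~\cite{Bro}. To reach the exact ranks over~$\ZZ$, we add a step that merges torsion coming from different elements of~$M$. The proof of Theorem~\ref{T:Unde} adapts an idea of Rips~\cite{Rip}.

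The paper has three sections. In Section~\ref{S:Noet}, we define the groups~$T_k(M)$, compute them for locally left Gaussian monoids, and recall how to construct such monoids from germs. In Section~\ref{S:Mini}, we construct the minimal resolution and the associated cell complex. Section~\ref{S:Triv} contains the proof of Theorem~\ref{T:Unde}.

\section{Noetherian and locally Gaussian monoids}\label{S:Noet}

\subsection{Noetherianity}

We use the terminology of~\cite{DeL}. If $y = xz$, then $x$ is a left divisor of~$y$ and $z$ is a right divisor of~$y$. We write $x \sqsubset y$ if this holds with $z \ne 1$. The monoid~$M$ is \emph{left Noetherian} if $\sqsubset$ has no infinite descending sequence, and \emph{right cancellative} if $xz = yz$ implies $x = y$. It is \emph{locally Gaussian} if both $M$ and its opposite are locally left Gaussian. It is then \emph{Gaussian} if common multiples always exist on both sides, and \emph{locally Garside} if it has a finite generating set closed under the existing left and right lcm's and the associated complements. An \emph{atom} is an element $\ne 1$ that is not a product of two elements~$\ne 1$.

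\begin{defi}
We call $x$ a \emph{proper factor} of~$y$ if $y = uxv$ holds with $(u, v) \ne (1, 1)$. A monoid is \emph{Noetherian} if this relation has no infinite descending sequence.
\end{defi}

In a Noetherian or left Noetherian monoid, $xy = 1$ implies $x = y = 1$, so the well founded relation in question is a strict ordering. By induction, a Noetherian monoid is generated by its atoms, and these belong to every generating set.

\begin{lemm}\label{L:Fini}
Assume that $M$ is finitely generated, right cancellative and left Noetherian. Then every element of~$M$ has finitely many factors, and $M$ is Noetherian.
\end{lemm}

\begin{proof}
Fix a finite generating set not containing~$1$, and $m$ in~$M$. The words that represent right divisors of~$m$ are closed under taking suffixes, so they form a finitely branching tree. An infinite branch would give equalities $m = x_k \alpha_k \cdots \alpha_1$ for all~$k$. Right cancellation would then give $x_k = x_{k+1}\alpha_{k+1}$, contradicting left Noetherianity. By K\"onig's lemma, the tree is finite. So $m$ is represented by finitely many words, and it has finitely many factors. The maximal length of these words decreases when $m$ is replaced by a proper factor.
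\end{proof}

\subsection{The groups $T_k(M)$}\label{S:Tk}

Assume that $M$ is Noetherian. Let $\ZZ_0$ denote~$\ZZ$ on which every element $\ne 1$ of~$M$ acts as zero.

\begin{defi}
For $m$ in~$M$, let $C_k(m)$ be the free abelian group on the symbols $[x_1 | \cdots | x_k]$ with all $x_i \ne 1$ and $x_1 \cdots x_k = m$. We equip it with the differential
$$d[x_1 | \cdots | x_k] = \sum_{i=1}^{k-1} (-1)^i [x_1 | \cdots | x_i x_{i+1} | \cdots | x_k].$$
We put $T_k(m) = H_k(C_*(m))$ and $T_k(M) = \bigoplus_m T_k(m)$. If these groups are finitely generated, $r_k(M)$ is defined by~\eqref{E:r}.
\end{defi}

The complex $C_* = \bigoplus_m C_*(m)$ is the normalized bar complex with coefficients~$\ZZ_0$ on both sides. Hence we have
\begin{equation}\label{E:Tor}
T_k(M) = \Tor_k^{\ZZ M}(\ZZ_0, \ZZ_0).
\end{equation}
Proposition~\ref{P:Lcm} below shows that this agrees with~\eqref{E:T}.

By a \emph{block}, we mean a complex that is either $\ZZ$ in a single degree, or $\ZZ \xrightarrow{n} \ZZ$ in two consecutive degrees. The latter is a \emph{unit block} if $n = 1$, and a \emph{torsion block} if $n \ge 2$.

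\begin{lemm}\label{L:Bloc}
Assume that $A_*$ is a complex of free abelian groups whose homology groups~$H_k$ are finitely generated. Then $A_*$ is a direct sum of blocks, and the rank of~$A_k$ is at least $\rk H_k + \tau(H_k) + \tau(H_{k-1})$.
\end{lemm}

\begin{proof}
Let $Z_k$ and~$Z'_k$ be the groups of cycles and of boundaries. As $Z'_k$ is free, $A_*$ is the direct sum of the two-term complexes $Z'_k \to Z_k$. Take a basis of~$Z_k$. A finite part of it spans a subgroup~$V$ that maps onto~$H_k$. Subtracting elements of~$V$, we may assume that all other basis elements lie in~$Z'_k$. They give unit blocks, and the Smith normal form decomposes $V \cap Z'_k \to V$. The inequality follows by counting blocks.
\end{proof}

\subsection{Complexes of lcm's}\label{S:Lcm}

Assume that $M$ is finitely generated and locally left Gaussian. Let $\XX$ be a linearly ordered generating set not containing~$1$. For $m \ne 1$, let $\md(m)$ be the least element of~$\XX$ that right divides~$m$.

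\begin{defi}
A \emph{$k$-cell} is a subset $A = \{\alpha_1 < \cdots < \alpha_k\}$ of~$\XX$ with a common left multiple. Its left lcm is denoted~$\ell(A)$, with $\ell(\emptyset) = 1$. The cell is \emph{ordered} if $\alpha_i = \md(\ell(\{\alpha_i, \ldots, \alpha_k\}))$ holds for each~$i$.
\end{defi}

The ordered cells form the basis of the order resolution of~\cite[Section~3]{DeL}. Let $K_k$ be the free left $\ZZ M$-module on all $k$-cells, and let $K'_k$ be the submodule spanned by the ordered ones. For $x$ in~$M$, the \emph{weight} of~$x[A]$ is $x\,\ell(A)$. We define a weight preserving $\ZZ M$-linear map by
$$\partial^0[A] = \sum_i (-1)^{i-1} x_i [A \setminus \{\alpha_i\}], \qquad \text{where } x_i\, \ell(A \setminus \{\alpha_i\}) = \ell(A).$$
The two complexes below are the analogues of the Taylor and Lyubeznik resolutions of a monomial ideal~\cite{Lyu}; see also~\cite{AlN}.

\begin{lemm}\label{L:Cone}
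Both $(K_*, \partial^0)$ and $(K'_*, \partial^0)$ are free resolutions of~$\ZZ_0$.
\end{lemm}

\begin{proof}
A subset of an ordered cell is ordered, because deleting elements replaces each lcm in the definition by a right divisor of it. So $K'_*$ is stable under~$\partial^0$. In both cases, the part of weight~$1$ is~$\ZZ[\emptyset]$. Let $m \ne 1$. By right cancellation, the part of weight~$m$ is the augmented chain complex of the simplicial complex formed by the cells (resp.\ ordered cells) whose elements right divide~$m$. Adding $\md(m)$ to such a cell gives another one. So this simplicial complex is a cone.
\end{proof}

\begin{prop}\label{P:Lcm}
Assume that $M$ is a finitely generated locally left Gaussian monoid. Then $\bigoplus_k T_k(M)$ is finitely generated, \eqref{E:T} holds, and $r_k(M)$ is at most the number of ordered $k$-cells for every choice of~$\XX$ and of its ordering.
\end{prop}

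\begin{proof}
The comparison maps and homotopies between $K'_*$ and the bar resolution of~$\ZZ_0$ can be chosen to preserve weights. So $T_k(m)$ is the part of weight~$m$ of $H_k(\ZZ_0 \otimes_{\ZZ M} K'_*)$. Taking for~$\XX$ the finite set of atoms, we see that $\bigoplus_k T_k(M)$ is finitely generated, and that $T_*(m)$ vanishes unless $m$ is a left lcm of atoms. For arbitrary~$\XX$, Lemma~\ref{L:Bloc} gives the bound on~$r_k(M)$. Finally, for $m \ne 1$, sending $[x_1 | \cdots | x_k]$ to the chain $(x_2 \cdots x_k, \ldots, x_{k-1}x_k, x_k)$ identifies $C_*(m)$, up to sign, with the augmented chain complex of~$I_m$ shifted by~$2$.
\end{proof}

\subsection{Germs}\label{S:Germ}

This subsection is used only in Example~\ref{X:Gap} and in Section~\ref{S:Triv}.

\begin{defi}
A \emph{germ} is a finite set~$D$ with a partial product and a unit~$1$, subject to three conditions: $(xy)z$ is defined if and only if $x(yz)$ is, and they are then equal; left and right cancellation hold; $xy = 1$ implies $x = y = 1$. The germ is \emph{admissible} if it satisfies the following condition and its mirror image.
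\begin{itemize}
\item[(G)] If two atoms $\alpha, \beta$ have a common right multiple in~$D$, then they have a right lcm~$\delta$ in~$D$, and $x\delta$ is defined whenever $x\alpha$ and~$x\beta$ are.
\end{itemize}
We denote by~$M(D)$ the monoid with unit~$1$ presented by the multiplication table of~$D$.
\end{defi}

The next result is a form of a known criterion, see~\cite{BDM} and~\cite[Chapter~VI]{DDGKM}. We include a proof.

\begin{prop}\label{P:Germ}
Assume that $D$ is an admissible germ. Then $M(D)$ is locally Garside. The germ embeds in~$M(D)$, its product is the induced partial product, and it is closed under factors and under the existing left and right lcm's.
\end{prop}

\begin{proof}
We use the following case of Newman's lemma.
\begin{itemize}
\item[(N)] If a finite poset has a least element, and any two covers of an element have a common upper bound, then it has a greatest element.
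\end{itemize}
For $x, y$ in~$D$, consider the left divisors~$u$ of~$y$ such that $xu$ is defined. By~(G), applied to the elements~$xu$, this poset satisfies the hypothesis of~(N). So it has a greatest element.

Consider sequences $(x_1, x_2, \ldots)$ in~$D$ with almost all entries equal to~$1$, and the moves $(x, uy) \to (xu, y)$ on two adjacent entries, with $u \ne 1$. Since $(x, y) \to (xy, 1)$ and $(1, y) \to (y, 1)$ are moves, two sequences have the same product in~$M(D)$ if and only if they are connected by moves and inverse moves. A move does not lengthen a sequence and increases it lexicographically for left divisibility, so the process terminates. Two moves at the same position have a common continuation by the previous paragraph. Two overlapping moves from $(x, uy, vz)$ both continue to $(xu, yv, z)$, and disjoint moves commute. So each element of~$M(D)$ has a unique irreducible sequence.

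The sequences $(x, 1, 1, \ldots)$ are irreducible. Moves and inverse moves preserve the property that the total product is defined in~$D$. Hence $D$ embeds, carries the induced product, and is closed under factors.

Let $x \in D$ and $m \in M(D)$. Reducing a sequence for~$m$ preceded by~$x$, we see that the irreducible sequence $(y_1, \ldots, y_k, 1, \ldots)$ of~$xm$ satisfies
$$y_1 = xu, \qquad m = u y_2 \cdots y_k$$
for some $u$ in~$D$. As $u$ is determined by $x$ and~$y_1$, the monoid is left cancellative. Also, if $xm$ is a product of $k$~elements of~$D$, so is~$m$. Hence each element has finitely many right divisors. By symmetry, $M(D)$ is cancellative, and it is left and right Noetherian.

The same formula shows that every left divisor of an element that lies in~$D$ divides the first entry of its irreducible sequence. So two atoms with a common right multiple in~$M(D)$ have one in~$D$, and their lcm in~$D$ is an lcm in~$M(D)$. Now let $x, y$ be any elements with a common right multiple. Let $E$ be the set of elements that left divide all common right multiples of $x$ and~$y$. Then (N) applies to~$E$, whose greatest element is a right lcm of $x$ and~$y$. By~(G), it also applies to $E \cap D$, so this lcm lies in~$D$ if $x$ and~$y$ do. The case of left lcm's is symmetric.
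\end{proof}

In particular, all the posets occurring in~\eqref{E:T} can be read from the table of~$D$.

\section{The minimal resolution}\label{S:Mini}

In this section, $M$ is a Noetherian monoid. We view bimodules as left modules over $\Lambda = \ZZ M \otimes \ZZ M^{\rm op}$. Our aim is to prove

\begin{prop}\label{P:Mini}
Assume that $M$ is Noetherian and that each group~$T_k(M)$ is finitely generated. Then $\ZZ M$ has a free resolution over~$\Lambda$ of rank~$r_k(M)$ in each degree~$k$, and every free resolution has rank at least~$r_k(M)$ in degree~$k$.
\end{prop}

\subsection{The lower bound}\label{S:Lowe}

Let $F_*$ be a free bimodule resolution of~$\ZZ M$. The augmented complex splits as a complex of right modules. So $F_* \otimes_{\ZZ M} \ZZ$ and $F_* \otimes_{\ZZ M} \ZZ_0$ are free resolutions of the left modules $\ZZ$ and~$\ZZ_0$, with the same ranks as~$F_*$. By~\eqref{E:Tor}, the complex $\ZZ_0 \otimes_{\ZZ M} F_* \otimes_{\ZZ M} \ZZ_0$ has homology~$T_*(M)$. It consists of free abelian groups, again with the same ranks, and Lemma~\ref{L:Bloc} gives the lower bound.

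\subsection{Reducing the bar complex}

We start with the normalized bar resolution $\Lambda \otimes C_*$ of~$\ZZ M$, whose differential is
$$\partial[x_1 | \cdots | x_k] = x_1[x_2 | \cdots | x_k] + d[x_1 | \cdots | x_k] + (-1)^k [x_1 | \cdots | x_{k-1}]x_k.$$
Decompose each~$C_*(m)$ into blocks. This gives a basis of $\Lambda \otimes C_*$, and we say that the basis elements coming from~$C_*(m)$ have weight~$m$. By \emph{lower terms} for such an element~$f$, we mean a $\Lambda$-linear combination of basis elements whose weights are proper factors of~$m$. Thus $\partial f - df$ consists of lower terms.

\begin{lemm}\label{L:Redu}
The bimodule~$\ZZ M$ has a free resolution~$F_*$ whose basis is that of the non-unit blocks, and in which $\partial f - df$ consists of lower terms for every basis element~$f$.
\end{lemm}

\begin{proof}
Write the unit blocks as $q \mapsto dq$. Let $\varphi$ be the $\Lambda$-linear endomorphism of $\Lambda \otimes C_*$ that sends each such~$dq$ to~$\partial q$ and fixes the other basis elements. Then $\varphi - 1$ lowers weights, so it is locally nilpotent by Noetherian induction. Hence $\varphi$ is an automorphism. For each~$m$, it restricts to an automorphism of the submodule spanned by the basis elements whose weights are proper factors of~$m$.

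The elements $q$ and~$\partial q$ are therefore part of a basis, and they span an acyclic subcomplex, which is zero in degree~$0$. Let $F_*$ be the quotient. It is a free resolution with the required basis. By the property of~$\varphi$ just noted, lower terms are mapped to lower terms.
\end{proof}

\subsection{Merging torsion}

Each module~$F_k$ is finitely generated. Its rank may still exceed~$r_k(M)$: groups $\ZZ/2$ and~$\ZZ/3$ of different weights use two blocks, although their sum is cyclic.

\begin{proof}[Proof of Proposition~\ref{P:Mini}]
Fix~$k$, and let $f_i \mapsto n_i g_i$, for $1 \le i \le s$, be the torsion blocks in degrees $k+1$ and~$k$. The torsion subgroup of~$T_k(M)$ is $\bigoplus_i \ZZ/n_i$. Number the blocks so that proper factors come first, and let $a_{ij} \in \Lambda$ be the coefficient of~$g_j$ in~$\partial f_i$. The matrix~$(a_{ij})$ is lower triangular with diagonal $(n_1, \ldots, n_s)$. We claim that the resolution can be modified so that the matrix remains triangular and its diagonal undergoes either of the following changes:
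\begin{itemize}
\item[(i)] inserting or deleting an entry~$1$;
\item[(ii)] replacing two consecutive coprime entries by any two coprime positive integers with the same product.
\end{itemize}

To insert~$1$, add a summand $\Lambda \xrightarrow{1} \Lambda$. To delete an entry $n_i = 1$, divide by the acyclic subcomplex spanned by $f_i$ and~$\partial f_i$. In the quotient, $g_i$ is a combination of the other basis elements in which no~$g_j$ with $j > i$ occurs. So the matrix stays triangular, and the other diagonal entries are unchanged.

For~(ii), write $\lambda n_i + \mu n_{i+1} = 1$ with $\lambda, \mu$ in~$\ZZ$, and put $c = a_{i+1, i}$. Subtract from row~$i+1$ the row~$i$ multiplied on the left by~$\lambda c$. Then subtract from column~$i$ the column~$i+1$ multiplied on the right by~$\mu c$. These changes of basis replace~$c$ by $c - \lambda n_i c - \mu n_{i+1} c = 0$. The submatrix with indices $i, i+1$ is now a diagonal integer matrix, with Smith normal form ${\rm diag}(1, n_i n_{i+1})$. Integer operations on these two rows and columns turn it into any other diagonal matrix with this normal form, and the whole matrix is again triangular. The claim is proved.

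Using (i) and~(ii), split all diagonal entries into prime powers. For each prime~$p$, label the powers of~$p$ by $1, 2, \ldots$ in their order of appearance. The largest label is $\tau(T_k(M))$. Two consecutive entries with decreasing labels are powers of different primes, so (ii) can exchange them. We may thus sort the entries by label. Entries with the same label are pairwise coprime, so (ii) and~(i) merge them into one. The matrix now has size $\tau(T_k(M))$.

The basis elements used for different values of~$k$ are disjoint, and the operations for one value do not alter the matrix for another. Each module is affected by at most two values of~$k$. So we can perform the operations for all~$k$. In degree~$k$, there remain $\rk T_k(M)$ basis elements from the blocks~$\ZZ$, together with $\tau(T_k(M))$ elements~$g_i$ and $\tau(T_{k-1}(M))$ elements~$f_i$.
\end{proof}

\subsection{Geometrical interpretation}

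A free $M$-complex is a CW complex obtained by attaching cells $M \times D^k$ along equivariant maps. Gray and Steinberg \cite[Sections~5 and~6]{GrS} show that any two contractible free $M$-complexes are equivariantly homotopy equivalent, and that one of them has quotient~$BM$.

\begin{nota}
For a word $w = \alpha_1 \cdots \alpha_p$, we put $[w] = \sum_i \alpha_1 \cdots \alpha_{i-1} [\alpha_i]$.
\end{nota}

\begin{prop}\label{P:Spac}
Under the hypotheses of Proposition~\ref{P:Mini}, there is a contractible free $M$-complex~$Y$ with $r_k(M)$ orbits of $k$-cells. The quotient $M \backslash Y$ is homotopy equivalent to~$BM$. If $M$ is cancellative and any two elements have a common left multiple, the quotient is a $K(G, 1)$ for the group of fractions~$G$.
\end{prop}

\begin{proof}
We first specify the blocks in low degree. If $m$ is~$1$ or an atom, $C_*(m)$ is a single block~$\ZZ$. Otherwise, consider the graph whose vertices are the symbols~$[x|y]$ of weight~$m$, with an edge from $[xy|z]$ to~$[x|yz]$ for each symbol $[x|y|z]$ of weight~$m$. Choose vertices $[x_0|y_0], \ldots, [x_p|y_p]$, one in each component. We take $[x_0|y_0] \mapsto -[m]$ as a unit block. The differences $[x_i|y_i] - [x_0|y_0]$ with $i \ge 1$ form a basis of a complement of the boundaries in the $2$-cycles, and we take them as blocks~$\ZZ$. In particular $T_k(M)$ has no torsion for $k \le 2$, so merging torsion does not affect these degrees.

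Define words in the atoms inductively: $w(m) = m$ if $m$ is an atom, and $w(m) = w(x_0)w(y_0)$ otherwise. The relations
\begin{equation}\label{E:Pres}
w(x_i)w(y_i) = w(m), \qquad 1 \le i \le p,
\end{equation}
taken for all~$m$, present~$M$. Indeed, assume that they connect any two words representing the same proper factor of~$m$. Then each vertex~$[x|y]$ determines one class of words representing~$m$, and every such word arises from a vertex. Adjacent vertices give the same class, and \eqref{E:Pres} connects the components.

Let $L_*$ be the resolution of the left module~$\ZZ$ deduced from the minimal resolution as in Section~\ref{S:Lowe}. As $\partial[x_0|y_0]$ has been set to zero, the image of the symbol~$[m]$ in~$L_1$ is~$[w(m)]$, by induction on~$m$. So the boundary of $[x_i|y_i] - [x_0|y_0]$ is $[w(x_i)w(y_i)] - [w(m)]$. Thus $L_{\le 2}$ is the chain complex of the Cayley complex~$Y^2$ of~\eqref{E:Pres}. This complex is simply connected, since every vertex is the end of a positive path from~$1$, and two such paths with the same end are homotopic.

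We continue with the classical argument of Eilenberg and Ganea. Assume that $k \ge 2$ and that $Y^k$ is $(k-1)$-connected with chain complex~$L_{\le k}$. By the Hurewicz theorem, the boundary of each basis element of~$L_{k+1}$ is represented by a map $S^k \to Y^k$. Attach $M \times D^{k+1}$ along the equivariant extension of this map. The result~$Y^{k+1}$ has chain complex~$L_{\le k+1}$, so it is $k$-connected. The union~$Y$ is contractible, and $M \backslash Y \simeq BM$ follows from the result quoted above.

Under the last hypothesis, $G$ is the directed union of the sets~$x^{-1}M$ with $x$ in~$M$. So the free $G$-complex $G \times_M Y$ is a directed union of copies of~$Y$. It is contractible, and its quotient is $M \backslash Y$.
\end{proof}

\subsection{Applications}

If $M$ is of type bi-$\FL$, Section~\ref{S:Lowe} shows that $\bigoplus_k T_k(M)$ is finitely generated. Together with Proposition~\ref{P:Mini}, this proves Theorem~\ref{T:Crit}. Theorem~\ref{T:Main} follows by Lemma~\ref{L:Fini} and Proposition~\ref{P:Lcm}. For Corollary~\ref{C:Main}, tensor the resolution with~$\ZZ$ on either side, and apply Proposition~\ref{P:Spac}.

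The method also applies when minimal common multiples are not unique.

\begin{prop}
Assume that $M$ is finitely generated, right cancellative and left Noetherian, and that each set $Mx \cap My$ is a finite union of principal left ideals. Then the conclusions of Propositions~\ref{P:Mini} and~\ref{P:Spac} hold. In particular, $M$ is of type bi-$\FP_\infty$.
\end{prop}

\begin{proof}
We show by induction on~$n$ that $\ZZ I$ is of type~$\FP_n$ for every finitely generated left ideal~$I$ of~$M$. This is clear for $n = 0$. In the exact sequence
$$0 \to \ZZ(I \cap Mx) \to \ZZ I \oplus \ZZ Mx \to \ZZ(I \cup Mx) \to 0,$$
the first module is of type~$\FP_{n-1}$, and $\ZZ Mx$ is free. The quotient of a module of type~$\FP_n$ by a submodule of type~$\FP_{n-1}$ is of type~$\FP_n$, so we conclude by induction on the number of generators of the ideal. Taking $I = M \setminus \{1\}$, we see that $\ZZ_0$ is of type~$\FP_\infty$. Now use Lemma~\ref{L:Fini} and~\eqref{E:Tor}.
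\end{proof}

\begin{exam}
In an Artin monoid, distinct sets of atoms have distinct lcm's. The differential of $\ZZ_0 \otimes_{\ZZ M} K_*$ is then zero, and $r_k(M)$ is the number of spherical sets of $k$~atoms. So the bound~$\binom nk$ is attained in spherical type.
\end{exam}

\begin{exam}\label{X:Gap}
Consider the intervals of $\{1, \ldots, 2^k - 1\}$, including the empty one. Let $D$ consist of~$1$ and the pairs $[I, J]$ of intervals with $I \supsetneq J$, with the products $[I, J][J, J'] = [I, J']$. As the intervals form a lattice, $D$ is an admissible germ. (The monoid $M = M(D)$ is an interval monoid in the sense of~\cite{Weh}.) An interval has at most two maximal proper subintervals, so no three atoms have a common right multiple. Proposition~\ref{P:Lcm}, applied to the opposite monoid, gives $h(M) \le 2$.

On the other hand, every order resolution has length at least~$k$. Indeed, fix $\XX$ and its ordering, and let $J_1$ be the whole interval. Given~$J_i$, write $\alpha_i = \md([J_i, \emptyset]) = [I_i, \emptyset]$. Remove a point of~$I_i$ from~$J_i$, and let $J_{i+1}$ be a longest remaining piece. Then $J_1, \ldots, J_k$ are nonempty, the~$\alpha_i$ are distinct, and $\alpha_i, \ldots, \alpha_k$ all right divide $[J_i, \emptyset]$. So $\{\alpha_1, \ldots, \alpha_k\}$ is an ordered $k$-cell.
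\end{exam}

\begin{rema}
Noetherianity cannot be omitted from Theorem~\ref{T:Crit}. For the additive monoid~$M$ of nonnegative rationals, the kernel of $\ZZ M \to \ZZ_0$ is flat and equal to its square. So the groups~\eqref{E:Tor} vanish for $k \ge 1$. Yet $H_1(M, \ZZ) = \mathbf Q$, so $M$ is not of type~$\FL$.
\end{rema}

\section{The trivial module}\label{S:Triv}

We now prove Theorem~\ref{T:Unde}. With a finitely presented monoid~$Q$ and a generator~$a$ of~$Q$, we associate a locally Garside monoid~$M_Q$ and an explicit resolution of~$\ZZ$ of length~$3$. This resolution can be shortened exactly when $a$ is right invertible in~$Q$.

\subsection{An exactness criterion}

We use the notation of Section~\ref{S:Lcm}. Deducing exactness from the leading terms of a differential goes back, in this context, to Squier~\cite{Squ}.

\begin{lemm}\label{L:Exac}
Assume that $M$ is finitely generated and locally left Gaussian, and that $\partial$ is a $\ZZ M$-linear differential on~$K_*$ with $\partial[\alpha] = (\alpha - 1)[\emptyset]$. Assume that, for every cell~$A$, all terms of $\partial[A] - \partial^0[A]$ have weight $\sqsubset \ell(A)$. Then $(K_*, \partial)$ is a resolution of~$\ZZ$.
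\end{lemm}

\begin{proof}
The homology in degree~$0$ is~$\ZZ$. Let $c$ be a nonzero cycle of positive degree, and let $W(c)$ be the set of left divisors of the weights of its terms. This set is finite by Lemma~\ref{L:Fini}. Choose $m$ maximal in~$W(c)$, and let $c_m$ be the part of~$c$ of weight~$m$. The part of~$\partial c$ of weight~$m$ is~$\partial^0 c_m$, which is therefore zero. By Lemma~\ref{L:Cone}, we have $c_m = \partial^0 c'$ with $c'$ of weight~$m$. Then $W(c - \partial c')$ is contained in $W(c) \setminus \{m\}$, and we conclude by induction.
\end{proof}

\begin{rema}
The last remark of~\cite[Section~2]{DeL} sketches a differential on~$K_*$ defined by word reversing for arbitrary generators, and asks whether it is exact. Lemma~\ref{L:Exac} gives a positive answer whenever the faces reaching the terminal vertex are those of~$\partial^0$, as in the formula displayed there.
\end{rema}

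\subsection{Adding relations to a germ}

\begin{defi}
The graph~$\Gamma(D)$ of a germ~$D$ has two vertices $\alpha^-$ and~$\alpha^+$ for each atom~$\alpha$. It has an edge $\alpha^+\beta^-$ if $\alpha\beta$ is defined. For $\alpha \ne \beta$, it has an edge $\alpha^-\beta^-$ (resp.\ $\alpha^+\beta^+$) if $\alpha$ and~$\beta$ have a common right (resp.\ left) multiple. An edge or a triangle is \emph{mixed} if it has vertices of both signs.

The \emph{edges of a relation} $u = v$ between words in the atoms are $\alpha^+\beta^-$ for each two consecutive letters~$\alpha\beta$ of $u$ or~$v$, the edge $\alpha^-\beta^-$ joining the two first letters, and the edge $\alpha^+\beta^+$ joining the two last letters.
\end{defi}

The next lemma is a small cancellation statement. Subwords always consist of consecutive letters.

\begin{lemm}\label{L:Add}
Assume that $D$ is an admissible germ and $R$ is a finite family of relations between words of length at least~$2$ in its atoms. Assume that
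\begin{itemize}
\item[(a)] no side of a relation is a subword of another side;
\item[(b)] no edge of a relation lies in~$\Gamma(D)$, and the unmixed edges of the relations are pairwise distinct and are not loops;
\item[(c)] in the graph obtained by adding the edges of the relations to~$\Gamma(D)$, none of these edges lies in a mixed triangle.
\end{itemize}
Form~$D'$ by adding to~$D$ the proper subwords of length at least~$2$ of the sides, and one element~$\delta_\sigma$ for each relation~$\sigma$. Define the product of two words to be their concatenation when this is a subword of a side, both sides of~$\sigma$ being read as~$\delta_\sigma$. Then $D'$ is an admissible germ with the same atoms.
\end{lemm}

\begin{proof}
The product is well defined by (a) and~(b). Factorizations of old elements are the old ones, and factorizations of new elements are obtained by cutting words. The only old elements $\ne 1$ that enter new products are atoms. Associativity follows. So does cancellation, as the two sides of a relation begin with different letters and end with different letters.

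We check~(G); the mirror condition is symmetric. Let $\alpha \ne \beta$ be atoms with a common right multiple. The only new elements with two initial atoms are the~$\delta_\sigma$. By~(b), either all common right multiples of $\alpha$ and~$\beta$ lie in~$D$, or there is only one, of the form~$\delta_\sigma$. So the lcm~$\delta$ exists. Assume that $x\alpha$ and~$x\beta$ are defined, with $x \ne 1$, and let $\gamma$ be an atom that right divides~$x$. Then $\gamma^+, \alpha^-, \beta^-$ form a mixed triangle. By~(c), none of its edges comes from~$R$. Hence $\delta$, $x\alpha$ and~$x\beta$ lie in~$D$, and $x\delta$ is defined.
\end{proof}

\subsection{The monoid $M_Q$}

We begin with a germ that does not depend on~$Q$. Take atoms $t', s_1, \ldots, s_6, a, b, c$ with no products between them, and add the relation
$$\rho : \quad t' s_1 s_2 \cdots s_6\, a b = s_6 \cdots s_2 s_1\, a c.$$
Its unmixed edges contain the vertices $t'^-$ and~$b^+$, which lie on no mixed edge. So Lemma~\ref{L:Add} gives an admissible germ. Let $D_1$ be its direct product with the germ $\{1, t\}$ in which $tt$ is undefined. Condition~(G) and its mirror image pass to direct products, so $D_1$ is admissible. Let $D_2$ be a copy of~$D_1$ in which $s_i, a, b, c, \rho$ are primed and $t, t'$ are exchanged. Let $D_0$ be the union of $D_1$ and~$D_2$ along $\{1, t, t', tt'\}$, a product being defined if it is defined in one of them.

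\begin{lemm}
The germ~$D_0$ is admissible.
\end{lemm}

\begin{proof}
The common part is closed under factors and defined products in both $D_1$ and~$D_2$. So each~$D_i$ is closed under factors and defined products in~$D_0$, and $D_0$ is a germ. Let $\alpha \ne \beta$ be atoms with a common right multiple, say in~$D_1$. If both lie in~$D_2$ too, they are $t$ and~$t'$, with lcm~$tt'$ in both parts. So they have an lcm in~$D_0$, which lies in each part containing them both. Assume that $x\alpha$ and~$x\beta$ are defined. If $x \in D_1$, apply~(G) in~$D_1$. Otherwise $x, \alpha, \beta$ lie in~$D_2$, and we apply~(G) there. The mirror condition is proved in the same way.
\end{proof}

Let $Q$ be a monoid given by a finite presentation with generating set~$\Omega$, and identify one element of~$\Omega$ with the atom~$a$. Adjoin to~$D_0$, as atoms without products, the other elements of~$\Omega$ and letters $y_0, y_1, z_0, \ldots, z_N$. This preserves admissibility. Consider the relations
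\begin{align}
& z_{i-1}z_{i+1} = z_i z_i && (1 \le i < N), \label{R:1}\\
& s_2 z_0 = s'_2 s_3, \qquad s_4 z_1 = s'_4 s_5, \label{R:2}\\
& \st x y_j = \st x, \qquad \st x y_j z_j = \st x && (x \in \Omega,\ j = 0, 1), \label{R:3}\\
& \widehat u = \widehat v && (u = v \text{ a defining relation of } Q). \label{R:4}
\end{align}
Here $\widehat u = \st\st x_1 \st x_2 \st \cdots x_p \st$ for $u = x_1 \cdots x_p$, and $\widehat u = \st\st$ if $u$ is empty. Each occurrence of a star stands for a different letter among $z_6, z_{12}, z_{18}, \ldots$, and $N$ is large enough to allow this.

\begin{lemm}
Relations \eqref{R:1}--\eqref{R:4} satisfy the hypotheses of Lemma~\ref{L:Add}.
\end{lemm}

\begin{proof}
Each star letter occurs once in \eqref{R:2}--\eqref{R:4}, and two consecutive letters~$z_i$ in these relations have indices differing by at least~$6$. With this, (a) and~(b) are seen by inspection. We check~(c).

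Call the edges of~\eqref{R:1} \emph{short}, and those of \eqref{R:2}--\eqref{R:4} \emph{extra}. A short edge changes the index by at most~$2$, and it changes its parity exactly when it is unmixed. A mixed triangle has exactly one unmixed edge, so it cannot consist of short edges. It remains to show that no triangle contains an extra edge.

Consider first a triangle $f, g, g'$ in which $f$ is a vertex of a star letter~$z_{6i}$. Each of the two vertices of~$z_{6i}$ lies on exactly one extra edge. These two edges are disjoint, because a star at an end of a side always faces another star. No other vertex~$z_j^\pm$ with $|j - 6i| \le 4$ lies on an extra edge. We may assume that $fg$ is short. If $fg'$ is short too, then $gg'$ cannot be extra. If $fg'$ is extra, then $g'$ is not a vertex~$z_j^\pm$ with $|j - 6i| \le 4$, so $gg'$ is not short. Then $gg'$ is extra and $g$ is the other vertex of~$z_{6i}$, which contradicts disjointness.

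We may now ignore the vertices of star letters. The remaining edges of \eqref{R:3} and~\eqref{R:4} are $x^+y_j^-$, $x^+y_j^+$, $x^+z_j^+$ and $y_j^+z_j^-$, with $x \in \Omega$ and $j = 0, 1$. The neighbours of~$x^+$ are the $y_j^\pm$ and~$z_j^+$, together with $b^-, c^-, t^\pm$ if $x = a$. None of the $y_j^\pm, z_j^+$ is adjacent to another vertex in this list. So the edges of the first three kinds lie in no triangle. Neither does $y_j^+z_j^-$, as the third vertex would be some~$x^+$.

Finally, the edges of~\eqref{R:2} match the eight vertices~$s_i^\pm$ with $2 \le i \le 5$ bijectively with $s_2'^\pm, s_4'^\pm, z_0^\pm, z_1^\pm$. The other neighbours of such a vertex~$s_i^\pm$ have the form $t^\pm$ or~$s_k^\pm$, and its partner is adjacent to none of them.
\end{proof}

We obtain an admissible germ~$D_Q$, whose table is computable from the presentation of~$Q$, and we put $M_Q = M(D_Q)$. This monoid is presented by $\rho$, $\rho'$, the relations \eqref{R:1}--\eqref{R:4}, and the relations
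$$\kappa_x : xt = tx \quad (x \text{ a letter of } \rho), \qquad \kappa'_x : xt' = t'x \quad (x \text{ a letter of } \rho'),$$
since these connect all the spellings of each element of~$D_Q$. We count $\kappa_{t'}$ and~$\kappa'_t$ as one relation with two orientations.

\subsection{The cohomological dimension of $M_Q$}

Write $M = M_Q$, and take for~$\XX$ its set of atoms. By Proposition~\ref{P:Germ}, the cells can be read in~$D_Q$. There is one $2$-cell~$[\sigma]$ for each defining relation~$\sigma$. It consists of the last letters of the two sides, and its lcm is their common value. There are two $3$-cells, $e = \{b, c, t\}$ and $e' = \{b', c', t'\}$, with lcm's $\delta_\rho t$ and~$\delta_{\rho'} t'$, and there are no larger cells. Distinct cells have distinct lcm's, so $h(M) = 3$.

Put $\partial[\alpha] = (\alpha - 1)[\emptyset]$, and $\partial[\sigma] = [u] - [v]$ if $\sigma$ is $u = v$, with the convention $[\kappa'_t] = -[\kappa_{t'}]$. Write $\partial[\rho] = \sum_x \rho_x [x]$ and $\partial[\rho'] = \sum_x \rho'_x [x]$, and put
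$$\partial[e] = (t - 1)[\rho] + \sum_x \rho_x [\kappa_x], \qquad \partial[e'] = (t' - 1)[\rho'] + \sum_x \rho'_x [\kappa'_x].$$

\begin{lemm}
These formulas define a free resolution of~$\ZZ$ over~$\ZZ M$.
\end{lemm}

\begin{proof}
We have $\partial[w] = (w - 1)[\emptyset]$ for every word~$w$, so $\partial\partial[\sigma] = 0$. In particular, $\sum_x \rho_x(x - 1) = 0$. Now $\partial[\kappa_x] = (1 - t)[x] + (x - 1)[t]$, and $t$ commutes with each~$\rho_x$. Hence $\partial\partial[e] = 0$.

The terms of $\sum_x \rho_x[\kappa_x]$ are the $\pm p[\kappa_x]$ where $px$ is a prefix of a side of~$\rho$. The weight $pxt$ left divides~$\delta_\rho t$, properly unless $px$ is the whole side. So the terms of~$\partial[e]$ of weight~$\delta_\rho t$ are $t[\rho]$, one term in~$[\kappa_b]$ and one in~$[\kappa_c]$, and all others have weight $\sqsubset \delta_\rho t$. Likewise, the leading terms of~$\partial[\sigma]$ are the last terms of $[u]$ and~$-[v]$. The three leading terms of~$\partial[e]$ form a cycle on the sides of a triangle, with coefficients~$\pm 1$. So, with suitable orientations of the cells, the leading terms are those of~$\partial^0$. The same holds for~$e'$, and Lemma~\ref{L:Exac} applies.
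\end{proof}

\begin{prop}\label{P:Equi}
The following are equivalent:
\begin{itemize}
\item[(i)] the element~$a$ is right invertible in~$Q$;
\item[(ii)] $\ZZ$ has a finite free resolution of length at most~$2$ over~$\ZZ M_Q$;
\item[(iii)] $\ZZ$ has a projective resolution of length at most~$2$ over~$\ZZ M_Q$.
\end{itemize}
\end{prop}

\begin{proof}
The right module $H^3(M, \ZZ M)$ is the quotient of~$(\ZZ M)^2$ by the submodule generated by the pairs of coefficients of each $2$-cell in $\partial[e]$ and~$\partial[e']$. The cell~$[\kappa_{t'}]$ gives $(1, -1)$. Put $p_i = t's_1 \cdots s_i$ and $q_i = s_6 \cdots s_i$, with $p_0 = t'$ and $q_7 = 1$. We obtain $H^3(M, \ZZ M) = \ZZ M / J$, where $J$ is the right ideal generated by
\begin{equation}\label{E:J}
t - 1, \qquad p_{i-1} - q_{i+1} \ (1 \le i \le 6), \qquad p_6 - q_1, \qquad p_6 a, \qquad q_1 a,
\end{equation}
and by the corresponding elements for~$D_2$, among which is $t' - 1$.

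Assume~(iii). Then $1 \in J$. There is a homomorphism $M \to Q$ that fixes~$\Omega$, sends $a'$ to~$a$, and sends all other atoms to~$1$. By~\eqref{E:J}, it maps~$J$ into~$a\,\ZZ Q$. So $1$ lies in~$aQ$, which is~(i).

Assume~(i). For $u, v$ in~$M$, write $u \sim v$ if $u - v \in J$. This equivalence relation is compatible with right multiplication. Multiplying $p_{i-1} \sim q_{i+1}$ by~$s_i$ gives $p_i \sim q_i$, so $q_i \sim q_{i+2}$ for $1 \le i \le 5$. As $q_7 = 1$ and $q_2 \sim t' \sim 1$, all the~$q_i$ are equivalent to~$1$. Hence $s_i \sim q_{i+1}s_i = q_i \sim 1$, and likewise $s'_i \sim 1$. Also $a \sim q_1 a$, so $a \in J$.

Call~$v$ \emph{stable} if $vz_i \sim v$ holds for all~$i$. It suffices to check this for $i = 0, 1$, because \eqref{R:1} then gives inductively
$$vz_{i+1} \sim vz_{i-1}z_{i+1} = vz_iz_i \sim v.$$
By~\eqref{R:2}, we have $z_0 \sim s_2z_0 = s'_2s_3 \sim 1$, and similarly $z_1 \sim 1$. So $1$ is stable. If $v$ is stable and $x \in \Omega$, then \eqref{R:3} gives
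$$vxy_j \sim v \st x y_j = v \st x \sim vx, \qquad vxz_j \sim vxy_jz_j \sim v \st x y_j z_j = v \st x \sim vx.$$
So every word over~$\Omega$ is stable. For words $v, u$ over~$\Omega$, deleting stars from left to right now gives $v\widehat u \sim vu$. By~\eqref{R:4}, two words over~$\Omega$ that are equal in~$Q$ are therefore equivalent. Choosing a word~$w$ with $aw = 1$ in~$Q$, we get $1 \sim aw \in J$. Hence $H^3(M, \ZZ M) = 0$.

The dual of $\partial : K_3 \to K_2$ is thus a surjection onto a free module, so $\partial$ has a left inverse $\pi : K_2 \to K_3$. Then
$$0 \to K_2 \xrightarrow{(\partial, \pi)} K_1 \oplus K_3 \xrightarrow{(\partial, 0)} K_0 \to \ZZ \to 0$$
is exact, which proves~(ii). Finally, (ii) trivially implies~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Unde}]
By Proposition~\ref{P:Equi}, it is enough to know that condition~(i) is undecidable. We recall the argument, which is in the style of Markov. Let $Q_0$ be a finitely presented monoid with unsolvable word problem~\cite{Pos}. For two words $u, v$ in its generators, form~$Q$ by adding generators $f, g, a$ and the relations $fug = 1$ and $fvg = a$. If $u = v$ in~$Q_0$, then $a = 1$ in~$Q$.

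Otherwise, let $Q$ act on the right by partial maps on the nonempty finite sequences in~$Q_0$. The elements of~$Q_0$ multiply the last entry, and $f$ appends an entry~$1$. The letter~$g$ deletes the last entry if it equals~$u$ and is not the only one, and is undefined elsewhere. The letter~$a$ is nowhere defined. Both relations hold, and no element~$aw$ acts as the identity. So $a$ is right invertible in~$Q$ if and only if $u = v$ holds in~$Q_0$.
\end{proof}

\begin{rema}
The monoids~$M_Q$ are not Gaussian. The argument leaves open whether the cohomological dimension of a Garside group can be computed from a Garside structure.
\end{rema}

\begin{thebibliography}{99}

\bibitem{AlN} M.~Albenque and P.~Nadeau, {\it Growth function for a class of monoids}, FPSAC 2009, DMTCS Proc. {\bf AK} (2009) 25--38.

\bibitem{BDM} D.~Bessis, F.~Digne and J.~Michel, {\it Springer theory in braid groups and the Birman--Ko--Lee monoid}, Pacific J. Math. {\bf 205} (2002) 287--309.

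\bibitem{Bro} K.~S.~Brown, {\it The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, in Algorithms and Classification in Combinatorial Group Theory, Springer (1992) 137--163.

\bibitem{CMW} R.~Charney, J.~Meier and K.~Whittlesey, {\it Bestvina's normal form complex and the homology of Garside groups}, Geom. Dedicata {\bf 105} (2004) 171--188.

\bibitem{DDGKM} P.~Dehornoy, F.~Digne, E.~Godelle, D.~Krammer and J.~Michel, {\it Foundations of Garside Theory}, EMS Tracts in Math. {\bf 22} (2015).

\bibitem{DeL} P.~Dehornoy and Y.~Lafont, {\it Homology of Gaussian groups}, Ann. Inst. Fourier {\bf 53} (2003) 489--540. Section numbers refer to the 2001 preprint arXiv:math/0111231.

\bibitem{Dob} N.~Dobrinskaya, {\it Configuration spaces of labeled particles and finite Eilenberg--MacLane complexes}, Proc. Steklov Inst. Math. {\bf 252} (2006) 30--46.

\bibitem{Eil} S.~Eilenberg, {\it Homological dimension and syzygies}, Ann. of Math. {\bf 64} (1956) 328--336.

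\bibitem{Gar} O.~Garnier, {\it Generalization of the Dehornoy--Lafont order complex to categories. Application to exceptional braid groups}, arXiv:2302.10033.

\bibitem{GPW} V.~Gasharov, I.~Peeva and V.~Welker, {\it The lcm-lattice in monomial resolutions}, Math. Res. Lett. {\bf 6} (1999) 521--532.

\bibitem{GrS} R.~D.~Gray and B.~Steinberg, {\it Topological finiteness properties of monoids. Part 1: Foundations}, arXiv:1706.04387.

\bibitem{JVN} M.~Josuat-Verg\`es and P.~Nadeau, {\it Koszulity of dual braid monoid algebras via cluster complexes}, arXiv:2107.13442.

\bibitem{Kob} Y.~Kobayashi, {\it Gr\"obner bases of associative algebras and the Hochschild cohomology}, Trans. Amer. Math. Soc. {\bf 357} (2005) 1095--1124.

\bibitem{LaS} O.~A.~Laudal and A.~Sletsj\o e, {\it Betti numbers of monoid algebras. Applications to 2-dimensional torus embeddings}, Math. Scand. {\bf 56} (1985) 145--162.

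\bibitem{Lyu} G.~Lyubeznik, {\it A new explicit finite free resolution of ideals generated by monomials in an $R$-sequence}, J. Pure Appl. Algebra {\bf 51} (1988) 193--195.

\bibitem{Ozo} V.~Ozornova, {\it Discrete Morse theory and a reformulation of the $K(\pi, 1)$-conjecture}, arXiv:1309.1337.

\bibitem{Pos} E.~Post, {\it Recursive unsolvability of a problem of Thue}, J. Symbolic Logic {\bf 12} (1947) 1--11.

\bibitem{Rip} E.~Rips, {\it Subgroups of small cancellation groups}, Bull. London Math. Soc. {\bf 14} (1982) 45--47.

\bibitem{Squ} C.~Squier, {\it The homological algebra of Artin groups}, Math. Scand. {\bf 75} (1994) 5--43.

\bibitem{Weh} F.~Wehrung, {\it Gcd-monoids arising from homotopy groupoids}, arXiv:1712.02787.

\bibitem{YaZ} J.~Yan and S.~Zhu, {\it Affine dual braid monoids: finite cores, exceptional cluster complexes, and Koszul resolutions}, arXiv:2608.17498.

\end{thebibliography}

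\end{document}
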